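\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\U{{\mathcal U}}
\def\N{{\mathcal N}}
\def\A{{\mathcal A}}
\def\w{\omega}
\def\ww{{\overline\omega}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\G{\Gamma}
\def\f{\varphi}
\def\e{\varepsilon}
\def\ov{\overline}
\def\wt{\widetilde}
\def\pf{\noindent{\em Proof.} }
\def\eop{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{{\bf Symmetric $P_8$ singularities\\ and the lines on cubic surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goryunov and Kerner \cite{GK} showed that the smoothable symmetries of $P_8$ singularities which
split the kernel of the intersection form have complex crystallographic monodromy groups, and
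identified these groups. We give a proof which needs no vanishing cycles and no Dynkin diagrams.
A single argument shows that the monodromy group is the stabiliser of an affine subspace in an
extension of the Weyl group $E_6$ by a lattice. The group is then read off either from one
Coxeter element or from explicit lines on the Milnor fibre.
\end{abstract}

The monodromy group of a simple surface singularity is a Weyl group. If the singularity has a cyclic
symmetry and only symmetric deformations are allowed, one obtains Shephard-Todd groups instead.
This was found by Goryunov, and related by Slodowy \cite{Sl} to centralisers in Weyl groups
(see the survey \cite{Do}). For the parabolic singularities $J_{10}$, $X_9$ and $P_8$, the same
construction gives complex crystallographic groups \cite{GM,X9,GK}. The proof for $P_8$ in \cite{GK}
takes eight singularities one at a time. For each of them it finds the degenerations of the fibre,
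a distinguished set of vanishing cycles, their intersection numbers and the Picard-Lefschetz
operators, and then determines the group these operators generate.

We replace that calculation by the geometry of the 27 lines. A Milnor fibre of $P_8$ is an affine
cubic surface with a fixed elliptic curve at infinity, and its periods are the positions of the
points in which the lines meet the curve. Conversely, the surface is recovered from these points by
blowing up the plane. Hence paths of periods lift to paths of surfaces, and the monodromy group
can be found without looking for generators.

In the absence of a symmetry, this picture is due to Looijenga, Pinkham and M\'erindol
\cite{L1,Pi,Me}. Propositions \ref{Ptor} and \ref{Pper} are the part of it we need, and we include
their short proofs. The closest work with symmetries is that of Rains \cite[Section 5]{Ra}, who uses
moduli of affine del Pezzo surfaces, and fixed loci in them, to show that certain quotients of abelian
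varieties by reflection groups are weighted projective spaces. Theorem \ref{Tstab} is an affine
counterpart of Slodowy's description. For the 27 lines on cyclic cubic surfaces, the monodromy was
identified with a centraliser in \cite{MM}. Our proof relies on classical facts about cubic curves and
surfaces, and on Springer's theorem on regular elements. From \cite{GK} we take the setting
and the names of the singularities, but none of the results.

\medskip
The paper is organised in four sections.

Section 1 recalls the affine groups.

Section 2 introduces the symmetries and lists those with at least two deformation parameters.

In Section 3, which does not use the list, we describe the equivariant monodromy as a stabiliser.

Section 4 identifies the stabilisers and so proves the theorem of Goryunov and Kerner
(Theorem \ref{Tmain}).

\section{The affine groups}\label{Sgr}

A {\em complex crystallographic group\/} is a discrete group of motions of a hermitian affine space
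with compact quotient. We will meet seven of them, all from Popov's list \cite{P} of those generated
by reflections. Each is a semi-direct product $L\ltimes T$ of a finite reflection group and a lattice.
Write $\mu_m$ for the group of $m$th roots of unity, and $\w=e^{2\pi i/3}$. A {\em root\/} of a
reflection is an eigenvector with eigenvalue different from 1.
\begin{itemize}
\item $[K_3(m)]$, $m=3,4,6$: here $L=\mu_m$ and $T=\Z[\mu_m]\subset\C$.
\item $[K_5]$, $[K_8]$, $[K_{25}]$: here $L$ is the Shephard-Todd group $G_5$, $G_8$, $G_{25}$,
and $T$ is the $\Z$-span of the $L$-orbit of a root.
\item $[G(3,1,2)]_2$: here $L=G(3,1,2)$ consists of the monomial $2\times2$ matrices with non-zero
entries in $\mu_3$, and $T$ is the $\Z$-span of the $L$-orbit of a root of a reflection of order 2.
\end{itemize}
These descriptions are not changed by complex conjugation. Notice that any one-dimensional
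crystallographic group with linear part $\mu_m$, $m=3,4,6$, is $[K_3(m)]$. Indeed, a rotation has a
fixed point, and $\Z[\mu_m]$ is a principal ideal domain.

\section{The symmetries}

\subsection{Deformations}

A $P_8$ singularity is a cubic form $f(x,y,z)$ defining a smooth curve $E\subset\C P^2$.
A {\em symmetry\/} is a linear map $g$ of finite order such that $f\circ g=\kappa f$ for a
constant $\kappa$.

Choose a $g$-invariant complement to $\langle f_x,f_y,f_z\rangle$ in the space of quadratic forms.
Let $\U\simeq\C^7$ be the space of polynomials of degree at most 2 whose quadratic parts lie in this
complement. Any polynomial with leading form $f$ is reduced to $f+u$, $u\in\U$, by a unique
translation of $\C^3$. Set $V_u=\{f+u=0\}$. The closure $S_u=V_u\cup E\subset\C P^3$ is smooth along $E$.
Let $\U^\circ$ be the set of all $u$ for which $V_u$ is smooth. Since $f$ is homogeneous, the surfaces
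$V_u$, $u\in\U^\circ$, are the standard global model of the Milnor fibration.

The group $\C^*$ and the symmetry act on $\U$ by $V_{t\cdot u}=tV_u$ and $V_{g\cdot u}=gV_u$.
The two actions commute, and the first has positive weights. The fixed space
$$
U=\{u\in\U:\ u\circ g=\kappa u\}\,,\qquad \tau=\dim U\,,
$$
parametrises the symmetric surfaces. The symmetry is {\em smoothable\/} if $U^\circ=U\cap\U^\circ$ is
not empty. We assume this, fix $u_*\in U^\circ$, and write $V,S$ for $V_{u_*},S_{u_*}$.
The {\em equivariant monodromy\/} is the action of $\pi_1(U^\circ,u_*)$ on $H^2(V,\C)$.
It commutes with $g^*$.

\subsection{Kernel characters}\label{Sker}

We use the following facts about a smooth cubic surface (see \cite[Chapters 8, 9]{CAG}).
The lattice $I={\rm Pic}\,S=H^2(S,\Z)$ has an orthogonal basis $e_0,\dots,e_6$ with $e_0^2=1$,
$e_{i}^2=-1$ for $i>0$, in which the plane section, or anticanonical, class is $h=3e_0-e_1-\dots-e_6$.
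For any such basis, $e_1,\dots,e_6$ are skew lines whose contraction gives $\C P^2$, and $e_0$ is the
pull-back of the class of a line. Conversely, the blow-up of six distinct points of $\C P^2$ is a
smooth cubic surface if and only if no three of them are collinear and the six are not on a conic.
The lattice $Q=h^\perp$ is the negative definite lattice $E_6$, with the roots
\begin{equation}\label{Eroots}
e_i-e_j\,,\qquad \pm(e_0-e_i-e_j-e_k)\,,\qquad \pm(2e_0-e_1-\dots-e_6)\,,
\end{equation}
where $i,j,k>0$ are distinct. It is spanned by differences of skew lines. Its Weyl group $W$ is the
group of all isometries of $I$ fixing $h$.

Thus $g^*$ acts on $I$ as an element $\g\in W$. In the Gysin sequence
$$
0\to H_1(E,\Z)\to H_2(V,\Z)\to Q\to 0
$$
the first map sends a loop to the tube over it, and its image $K$ is the kernel of the intersection
form. Dually, restriction from $S$ to $V$ identifies $Q_\C=Q\otimes\C$ with the annihilator of $K$ in
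$H^2(V,\C)$.

Write $E=\C/\Lambda$, with coordinate $\xi$. For the origin we take a flex, one fixed by $g$ if
there is such. The form $w_u=dx\wedge dy\wedge dz/d(f+u)$ on $V_u$ has a simple pole along $E$. Its
residue is a non-zero multiple of $d\xi$ independent of $u$. On $V$ we have
$$
g^*w_{u_*}=\chi\, w_{u_*}\,,\qquad \chi=\det g/\kappa\,.
$$
Since $g$ permutes the flexes, it acts on $E$ as $p\mapsto\chi p+a$ with $3a=0$. Its eigenvalues on
$K\otimes\C$ are the {\em kernel characters\/} $\chi$ and $\ov\chi$. The symmetry {\em splits the
kernel\/} if they are distinct, which we assume from now on. Then the order $d$ of $\chi$ is 3, 4 or 6,
and we scale $\xi$ so that $\Lambda=\Z[\chi]$. The Hessian of $f$, which spans the degree 3 part of the
local ring, is multiplied by $\kappa\chi^{-2}\ne\kappa$. So $U$ is the whole base of an equivariant
miniversal deformation.

Let $H^2_\chi\subset H^2(V,\C)$ and $Q_\chi\subset Q_\C$ be the $\chi$-eigenspaces of $g^*$.
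All classes in $H^2_\chi$ vanish on the $\ov\chi$-eigenline of $K\otimes\C$, while $[w_{u_*}]$ does not
vanish on $K$. Therefore
$$
\G=[w_{u_*}]+Q_\chi
$$
is the hyperplane of all classes in $H^2_\chi$ with a certain non-zero value on a generator of the
$\chi$-eigenline of the kernel. Other non-zero values give multiples of $\G$, with the same monodromy.
We denote by $M$ the group by which the equivariant monodromy acts on $\G$.

\subsection{Normal forms}

\begin{pr}\label{Plist}
Up to a linear change of coordinates and inversion of $g$, the smoothable symmetries which split the
kernel and have $\tau\ge2$ are all contained in Table \ref{Ta}.
\end{pr}

\begin{table}[ht]
\caption{The symmetries with $\tau\ge2$. The last column is established in Section \ref{Saff}.}
\label{Ta}
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|c|}
\hline
f & g:x,y,z\mapsto & d & \mbox{basis of }U & \mbox{name} & M\\
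\hline\hline
x^3+y^3+yz^2 & \w x,y,-z & 6 & 1,y,y^2 & C_3^{(3,3)} & [K_5]\\
 & x,\ww y,-\ww z & 6 & 1,x & (P_8|\Z_6)' & [K_3(6)]\\
 & \ww x,\w y,-\w z & 6 & 1,xy & (P_8|\Z_6)'' & [K_3(6)]\\
 & \w x,y,z & 3 & 1,y,z,y^2 & D_4^{(3)} & [K_{25}]\\
 & x,\ww y,\ww z & 3 & 1,x & (P_8|\Z_3)' & [K_3(6)]\\
 & \ww x,\w y,\w z & 3 & 1,xy,xz & P_8|\Z_3 & [G(3,1,2)]_2\\
 & -\w x,-y,-z & 3 & y,z & P_8/\Z_6 & [K_3(3)]\\
\hline
x^2z+xy^2+z^3 & -x,-iy,z & 4 & 1,z,z^2 & C_3^{(2,4)} & [K_8]\\
 & ix,-y,-iz & 4 & x,yz & P_8/\Z_4 & [K_3(4)]\\
\hline
\end{array}
$$
\end{table}

\pf We claim that $g^{\pm1}=tg_0$, where $t\in\C^*$ and $g_0$ is one of the following diagonal maps
preserving $f$, with $\e=e^{2\pi i/9}$:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|}
\hline
f & g_0 & \mbox{basis of }\U & t \mbox{ with }\tau\ge2\\
\hline
x^3+y^3+yz^2 & (\w,1,-1) & 1,x,y,z,xy,xz,y^2 & 1,\w,\ww\\
x^3+y^3+yz^2 & (\w,1,1) & 1,x,y,z,xy,xz,y^2 & 1,\w,\ww,-1\\
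x^2z+xy^2+z^3 & (-1,-i,1) & 1,x,y,z,yz,xz,z^2 & 1,-i,-1\\
x^2y+y^2z+z^2x & (\e,\e^7,\e^4) & 1,x,y,z,x^2,y^2,z^2 & \e^2,\e^5,\e^8\\
\hline
\end{array}
$$
If $g$ fixes a flex, the Weierstrass form of $E$ gives the first three rows. Otherwise $1-\chi$ is
not invertible on the 3-torsion of $E$. Then $d=3$, and $g$ has three fixed points on $E$, which
differ by 3-torsion. The map $p\mapsto-2p$ permutes them cyclically, so the tangent at each passes
through the next. Taking them as the coordinate points, we make $g$ diagonal and
$f=x^2y+y^2z+z^2x+\a xyz$. As $g$ is not scalar, $\a=0$ and we get the fourth row.

A monomial of degree $k$ lies in $U$ exactly when $g_0$ multiplies it by $t^{3-k}$. The last column
lists the $t$ satisfying at least two of these seven equations. Nine of the values give Table \ref{Ta}.
The others give, up to a cyclic permutation of the coordinates, the families
$$
xy^2+z^3+z(x^2+\b x+\a)\qquad\mbox{and}\qquad x^2y+z^2x+\b x^2+z(y^2+\a)\,.
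$$
Their zero levels are always singular, at a point of the $x$-axis and of the $y$-axis respectively.
\eop

\section{Periods}

\subsection{Marked surfaces}

A {\em marking\/} of a smooth surface $S_u$ is an isometry $m:I\to{\rm Pic}\,S_u$ preserving the plane
section class. The pairs $(u,m)$ form a finite unramified covering $\N$ of $\U^\circ$. Dilations
transport markings, so $\C^*$ acts on $\N$. Consider the complex torus
$$
X={\rm Hom}(I/\Z h,E)=Q_\C/(Q\otimes\Lambda)\,,
$$
where $v\in Q_\C$ corresponds to the homomorphism $D\mapsto v\cdot D \bmod\Lambda$.
Let $X^\circ$ consist of the homomorphisms which vanish on none of the roots (\ref{Eroots}).
Define $\f:\N\to X$ by
$$
\f(u,m)(D)=\mbox{the sum in $E$ of the divisor class } m(D)|_E\,.
$$
If $m(D)$ is a line, this is its point at infinity. The lines span $I$, so $\f$ is holomorphic.

\begin{pr}[cf. \cite{L1,Pi,Me}]\label{Ptor}
The map $\f$ makes $\N$ a principal $\C^*$-bundle over $X^\circ$.
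\end{pr}

\pf Given $\psi\in X$, embed $E$ in a plane by the degree 3 divisor class with sum $\psi(e_0)$, and
mark the points $\psi(e_1),\dots,\psi(e_6)$. By Abel's theorem, $\psi$ vanishes on a root of one of the
three kinds (\ref{Eroots}) exactly when two of the points coincide, three are collinear, or all six
are on a conic. So for $\psi\in X^\circ$ their blow-up is a marked cubic surface. The proper transform
of $E$ is its plane section. Since $\psi(h)=0$, this section is embedded by the original divisor class
of $E\subset\C P^2$. Hence in suitable coordinates the section is $E$ itself, at infinity, and the surface
is some $S_u$. This gives a pair with $\f(u,m)=\psi$.

Conversely, contracting the lines $m(e_1),\dots,m(e_6)$ shows that every $(u,m)$ arises in this way from
$\psi=\f(u,m)$. So $\psi\in X^\circ$, and two marked surfaces with the same $\psi$ are related by an
isomorphism which is the identity on $E$. This isomorphism is projective, as the embeddings are
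anticanonical. It fixes the plane at infinity pointwise, so it is a dilation followed by a translation,
and the translation is zero by the choice of $\U$. Thus the fibres of $\f$ are the $\C^*$-orbits.

A dilation preserving $(u,m)$ descends to an automorphism of $\C P^2$ fixing a cubic pointwise, and is
therefore trivial. So the action is free. It is proper since the weights are positive. Hence $\N/\C^*$ is a
manifold, and the holomorphic bijection $\N/\C^*\to X^\circ$ is an isomorphism. \eop

\subsection{Integrals}

Fix $v_*\in Q_\C$ over $\psi_*=\f(u_*,{\rm id})$. A path $u(t)$ in $\U^\circ$ starting at $u_*$ lifts to a
path $(u(t),m(t))$ in $\N$ starting at $(u_*,{\rm id})$. Its image in $X$ lifts to a path $v(t)$ in $Q_\C$
starting at $v_*$.

\begin{pr}[cf. \cite{L1,L2}]\label{Pper}
There is a constant $k\ne0$ such that, for any path, the class $[w_{u(t)}]$ transported back to $V$ is
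$[w_{u_*}]+k\,(v(t)-v_*)$.
\end{pr}

\pf By the residue theorem, the integral of $w_u$ over a thin tube over a path $\delta\subset E$ tends
to $k\int_\delta d\xi$ as the tube shrinks, with $k\ne0$ independent of $u$. Taking closed paths, we see
that the two classes agree on $K$. Now let $\ell,\ell'$ be skew lines. Each meets $E$ transversally at
one point. Remove small discs around these points from $\ell$ and $-\ell'$, and join the boundaries by
the tube over a path $\delta$ from $\ell'\cap E$ to $\ell\cap E$. This gives a cycle in $V$ representing
$\ell-\ell'\in Q$, and the construction follows the surface along $u(t)$. A holomorphic 2-form
vanishes on a line, so the period of $w_{u(t)}$ over the cycle is
$$
k\int_{\delta(t)}d\xi=k\,v(t)\cdot(\ell-\ell')+{\rm const}\,.
$$
Such cycles and $K$ span $H_2(V,\Z)$. \eop

We identify the affine space $\A=[w_{u_*}]+Q_\C\subset H^2(V,\C)$ with $Q_\C$, sending $[w_{u_*}]+kv$ to
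$v_*+v$. Then $\G=v_*+Q_\chi$, and the crystallographic group
$$
\wt W=W\ltimes(Q\otimes\Lambda)
$$
acts on $\A$. By the monodromy of a loop $u(t)$, $t\in[0,1]$, we mean the transport from $t=1$ back to $t=0$.

\begin{cor}\label{Cloop}
The monodromy of a loop acts on $\A$ as the affine map with linear part $A=m(1)^{-1}$ which sends $v_*$
to $v(1)$. This map belongs to $\wt W$.
\end{cor}

The first claim follows at once from the Proposition. For the second, notice that $v(1)$ lies over
$\f(u_*,A^{-1})=A\psi_*$, and so $v(1)-Av_*\in Q\otimes\Lambda$.

\subsection{Symmetric surfaces}

\begin{thm}\label{Tstab}
For any smoothable symmetry splitting the kernel:
\begin{itemize}
\item[(a)] the rank of $H^2_\chi$ is $\tau$, that is, $\dim\G=\dim Q_\chi=\tau-1$;
\item[(b)] the equivariant monodromy group of $\A$ is the stabiliser of $\G$ in $\wt W$;
\item[(c)] $M$ is a complex crystallographic group.
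\end{itemize}
\end{thm}

\pf Let $g$ act on $\N$ by $(u,m)\mapsto(g\cdot u,\,g_*m\g)$. This action has finite order, commutes with
$\C^*$ and fixes $(u_*,{\rm id})$. It covers the affine automorphism of $X$ given by
\begin{equation}\label{Eact}
(g\psi)(D)=\chi\,\psi(\g D)+(D\cdot h)\,a\,,
\end{equation}
whose linear part is $\chi\g^{-1}$. Let $Y$ be the component through $\psi_*$ of the fixed set of
(\ref{Eact}). It is a translate of a compact subtorus with tangent space $Q_\chi$. So
$$
Y=\G/T\,,\qquad T=Q_\chi\cap(Q\otimes\Lambda)\,.
$$
The set $Y^\circ=Y\cap X^\circ$ and its preimage $\G^\circ\subset\G$ are complements of proper analytic
subsets, and hence connected.

On each fibre of $\f$ over $Y^\circ$, the symmetry acts as an element of $\C^*$ of order dividing that of $g$.
This element is continuous along $Y^\circ$ and equals 1 at $\psi_*$. Therefore {\em $g$ fixes
$N=\f^{-1}(Y^\circ)$ pointwise, and $N$ lies over $U^\circ$}.

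(a) Near $(u_*,{\rm id})$, the manifold $N$ is the whole fixed set of $g$, and the covering
$\N\to\U^\circ$ identifies it with $U$. Hence $\tau=\dim N=\dim\G+1$.

(b) The equivariant monodromy preserves $\G$, and lies in $\wt W$ by Corollary \ref{Cloop}. Conversely,
let $\wt A\in\wt W$, with linear part $A$, preserve $\G$. Since $X^\circ$ is $W$-invariant,
$\wt Av_*\in\G^\circ$. Join $v_*$ to $\wt Av_*$ in $\G^\circ$ and project the path to $Y^\circ$. The fibres
of $\f$ are connected, so the projection lifts to a path in $N$ from $(u_*,{\rm id})$ to $(u_*,A^{-1})$.
This path covers a loop in $U^\circ$, whose monodromy is $\wt A$ by Corollary \ref{Cloop}.

(c) The group $\wt W$ acts by isometries and properly discontinuously, and hence so does $M$. By (b), $M$
contains the translations by $T$, and $\G/T$ is compact. \eop

\noindent
{\bf Remark.} Part (a) is Proposition 3.1 of \cite{GK}. For $\kappa\ne1$ it is checked there case by case,
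and the authors ask for a case-free explanation.

\section{Affine monodromy}\label{Saff}

It remains to name the groups. We have two ways of doing this. The first applies when enough lines are
visible on the surfaces. Set $n=\tau-1$ and $PU=(U\setminus0)/\C^*$.

\begin{pr}\label{Plines}
Let $\rho:E^n\dashrightarrow PU$ be a rational map whose generic fibres are the orbits of a finite group
$G$ of automorphisms of the variety $E^n$. Assume that, for generic $p=(p_1,\dots,p_n)$, the surface
$S_{\rho(p)}$ has a line through each $p_j$. Then, in suitable affine coordinates on $\G$, $M$ is the group
$\wt G$ of all lifts of the elements of $G$ to $\C^n$.
\end{pr}

\pf Over a dense Zariski open set $B\subset PU$, the composition $\C^n\to E^n\dashrightarrow PU$ is a
connected regular covering with group $\wt G$. Choose $u_*$ over $B$, and a local section
$(\xi_1,\dots,\xi_n)$ of the covering. Write $v(u)\in\G$ for the class $[w_u]$, $u\in U$ close to $u_*$.
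There are only 27 lines, so by analyticity there are lines $\ell_j\subset S$ such that
$\xi_j(u)=v(u)\cdot\ell_j+c_j$ for all such $u$, with constants $c_j\in\Lambda$. The image of the affine map
$$
\G\to\C^n\,,\qquad v\mapsto(v\cdot\ell_j+c_j)_{j=1,\dots,n}\,,
$$
contains an open set, and $\dim\G=n$. So the map is an isomorphism. Continuation along a loop changes
$v(u)$ by the monodromy of the loop, and the section by a deck transformation. Hence the two
transformations correspond. Finally, any loop in $B$ lifts to a loop in $U^\circ$, and any loop in
$U^\circ$ may be moved to lie over $B$. \eop

The second way uses a Coxeter element $c\in W$. It has order 12, and its characteristic polynomial is the
product $\Phi_3\Phi_{12}$ of cyclotomic polynomials. Its powers are regular elements, and Springer's
theorem \cite[Theorem 4.2 and Section 5.4]{Sp} says the following about them (see also \cite{NPW}).
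{\em Let $\chi$ have order $d=3,4,6$. An element of $W$ whose $\chi$-eigenspace has dimension $3,2,2$
respectively is conjugate to $c^{12/d}$, and its centraliser acts on this eigenspace as $G_{25}$, $G_8$,
$G_5$ respectively.}

\begin{pr}\label{Pcox}
Assume that $g$ fixes a flex and that $\g=c^{12/d}$ for a Coxeter element $c$. Let $L$ be the group by which
the centraliser of $\g$ in $W$ acts on $Q_\chi$. Then $M=L\ltimes T$, and $T$ is the $\Z$-span of the
$L$-orbit of a root of $L$.
\end{pr}

\pf Let the simple roots of $Q$ be a chain $r_1,\dots,r_5$, with $r_0$ attached to $r_3$. All Coxeter
elements are conjugate, so we may take $c=s_{r_0}s_{r_1}\cdots s_{r_5}$, where $s_r$ is the reflection in $r$.
This element acts by
\begin{gather*}
r_1\mapsto r_2\mapsto r_0+r_3\,,\qquad r_0\mapsto r_1+r_2+r_3\,,\\
r_3\mapsto r_4\mapsto r_5\mapsto-(r_0+\dots+r_5)\,.
\end{gather*}
Hence $c^5r_1=r_3$, and the $c$-orbit of $r_1$ spans $Q$. So $Q\simeq\Z[t]/(\Phi_3\Phi_{12})$, with $c$ acting
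as $t$. For $d=3,4,6$, the operator $\Phi_d(\g)$ is multiplication by
$$
t^8+t^4+1\equiv0\,,\qquad t^6+1\equiv-t\,\Phi_{12}\,,\qquad t^4-t^2+1=\Phi_{12}
$$
respectively. Thus its cokernel has no torsion. Its kernel is spanned by the $c$-orbit of one root $r$ of $Q$:
$$
r=r_1\quad(d=3)\,,\qquad r=\Phi_3(c)r_1=r_0+r_1+r_2+r_3\quad(d=4,6)\,.
$$

Since $a=0$, the fixed set of (\ref{Eact}) is the kernel of $\g-\chi$ on $X$. Its group of components is the
torsion of
$$
(Q\otimes\Z[\chi])\big/(\g-\chi)(Q\otimes\Z[\chi])\simeq Q/\Phi_d(\g)Q\,,
$$
which is trivial. So $0\in Y$, and we may choose $v_*$ so that $\G=Q_\chi$. The linear part of any equivariant
monodromy commutes with $\g$, and any element of $W$ commuting with $\g$ preserves $Q_\chi$. Therefore
$M=L\ltimes T$ by Theorem \ref{Tstab}(b).

An element $q'-\ov\chi q$ of $Q\otimes\Z[\chi]$, with $q,q'\in Q$, lies in $Q_\chi$ if and only if $q'=\g q$ and
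$\Phi_d(\g)q=0$. Hence $T$ is spanned by the $c$-orbit of $(\g-\ov\chi)r$. As $c$ commutes with $\g$, it is also
the span of the $L$-orbit of this vector. Finally, $\g$ rotates the real plane spanned by $r$ and $\g r$. The
product $s_rs_{\g r}$ is a non-trivial rotation of the same plane, and is the identity on its orthogonal
complement. So it commutes with $\g$ and acts on $Q_\chi$ as a reflection with the root $(\g-\ov\chi)r$. \eop

We can now deduce the main theorem of \cite{GK}.

\begin{thm}[Goryunov and Kerner]\label{Tmain}
Let a smoothable symmetry of a $P_8$ singularity split the kernel of the intersection form. Take either
kernel character, and assume that its eigenspace in $H^2(V,\C)$ has rank at least 2. In this eigenspace,
consider the hyperplane of classes with a given non-zero value on a generator of the corresponding eigenline
of the kernel. Then the equivariant monodromy group of the hyperplane is complex crystallographic. The symmetry
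is one of those in Table \ref{Ta}, and the group is the one shown there.
\end{thm}

\pf Complex conjugation commutes with the monodromy and exchanges the two eigenspaces. So it is enough to
consider $\chi=\det g/\kappa$ and the group $M$. By Theorem \ref{Tstab}, $M$ is crystallographic and $\tau\ge2$.
By Proposition \ref{Plist}, the symmetry is in the Table.

\medskip
$\mathbf{D_4^{(3)},\ C_3^{(2,4)},\ C_3^{(3,3)}}$. Here $g$ fixes a flex, $d=3,4,6$ and
$\dim Q_\chi=\tau-1=3,2,2$. Springer's theorem and Proposition \ref{Pcox} give $[K_{25}]$, $[K_8]$ and $[K_5]$.

\medskip
To the other singularities we apply Proposition \ref{Plines}. In each case we give a polynomial $u$
representing $\rho(p)$. When $n=1$, only the linear part of $G$ has to be found (Section \ref{Sgr}).

\medskip
$\mathbf{P_8/Z_6}$. For $p=(x_0:y_0:z_0)$ take $u=z_0y-y_0z$. The surface contains the line through the origin
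in the direction $p$. The fibres of $\rho$ are the orbits of $x\mapsto\w x$, and $M=[K_3(3)]$.

\medskip
$\mathbf{P_8/Z_4}$. For $p=(1:y_0:z_0)$ take $u=z_0^2x+2yz$. Since $y_0^2+z_0+z_0^3=0$, the surface contains the
line $(t,\,y_0t-z_0,\,z_0t)$. The fibres of $\rho$ are the levels of $z_0^2$. They are the orbits of
$(y_0,z_0)\mapsto(iy_0,-z_0)$, and $M=[K_3(4)]$.

\medskip
$\mathbf{(P_8|Z_3)',\ (P_8|Z_6)'}$. The two singularities have the same space $U$. A linear change of $y,z$ gives
$f=x^3+y^3+z^3$. For $p=(1:y_0:z_0)$ set $\a=-y_0^3$ and $\b=-z_0^3$, so that $\a+\b=1$, and take
$$
u=\a(x+\b)^3+\b(x-\a)^3-x^3=3\a\b\,x+\a\b(\b-\a)\,.
$$
The surface contains the line $(t,\,y_0(t+\b),\,z_0(t-\a))$. The $\C^*$-orbit of $u=u_1x+u_0$ is determined by
$u_0^2/u_1^3=(1-4\a\b)/(27\a\b)$. So the fibres of $\rho$ are the levels of $\a\b$, and $G$ is generated by
$y\mapsto\w y$ and $y\leftrightarrow z$. Both generators have fixed points on $E$, so they are rotations of orders
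3 and 2. Hence $M=[K_3(6)]$.

\medskip
$\mathbf{P_8|Z_3}$. Let $x=l(y,z)$ be the line in $\C P^2$ through $p_1,p_2\in E$, and $p_3=-p_1-p_2$ its third
point on $E$. Take $u=1+3xl$. On the plane $x+1=l$ we have $x^3+u=(x+1)^3=l^3$. So $f+u$ restricts there to the
binary form $l^3+y^3+yz^2$, and the plane section consists of three lines, through $p_1,p_2$ and $p_3$.

The $\C^*$-orbit of $u$ determines $l$ up to a factor from $\mu_3$. Therefore $G$ is generated by the permutations
of the $p_j$ and by the map $x\mapsto\w x$, which multiplies all of them by a primitive cube root of unity.
Thus $\wt G$ acts on the plane $\xi_1+\xi_2+\xi_3=0$ as the semi-direct product of $S_3\times\mu_3$ and the lattice
of points with coordinates in $\Z[\w]$. In the basis $(1,\w,\ww)$, $(1,\ww,\w)$, the group $S_3\times\mu_3$ is
$G(3,1,2)$. The lattice is spanned by the orbit of the root $(1,-1,0)$ of a transposition. Hence
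$M=[G(3,1,2)]_2$.

\medskip
$\mathbf{(P_8|Z_6)''}$. For $p=(x_0:1:z_0)$ take $l=x_0y$ in the previous construction, that is, $u=1+3x_0xy$.
The fibres of $\rho$ are the levels of $x_0^3=-1-z_0^2$. They are the orbits of $(x_0,z_0)\mapsto(\w x_0,-z_0)$, and
$M=[K_3(6)]$. \eop

\noindent
{\bf Remark.} The Dynkin diagrams of \cite{GK} also provide distinguished generators of the groups. These are not
needed for the Theorem, and our argument does not produce them.

\end{document}
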